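\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\CQ}{\mathsf{CQ}}
\newcommand{\RL}{\mathrm{R}}
\newcommand{\PL}{\mathrm{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\LG}{\mathrm{LG}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
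\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Chains of lines and the Kausz--type compactification]
{Chains of lines, acyclic normal bundles and the Kausz--type compactification of symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang, Massarenti and Wu on the birational geometry of the Kausz--type compactification $\TL_n$ of the space of symmetric matrices. The modular interpretation and the cones of divisors are read off from one family of chains of projective lines. Rigidity follows from the fact that, apart from two points, the centers of the blow--ups producing $\TL_n$ have normal bundles without cohomology. We also recover the description of $\TL_n$ as an evaluation fiber in a Kontsevich space.
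\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The space of complete quadrics $\CQ_n$ compactifies the nondegenerate symmetric $n\times n$ matrices up to scale. Vainsencher \cite{Va} constructed it by blowing up rank loci, and Thaddeus \cite{Th} identified it with the Hilbert quotient of the Lagrangian Grassmannian $\LG(n,2n)$ by $\C^*$. Compactifications which keep track of the scale go back to the work of Kausz \cite{Ka} on $\GL_n$. Huruguen \cite{Hu} and Fang--Wu \cite{FW} obtained such compactifications by blowing up Grassmannians, and Martens--Thaddeus \cite{MT} from bundles on chains of projective lines.

Fang, Massarenti and Wu \cite{FMW1,FMW2} introduced the symmetric analogue. Let $p_+,p_-\in\LG(n,2n)$ be transverse Lagrangians. Their osculating loci are
\begin{equation*}
Z_i^\pm=\{\Lambda\in\LG(n,2n)\mid \dim(\Lambda\cap p_\pm)\ge n-i\},\qquad 0\le i\le n-1.
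\end{equation*}
Blowing up in turn the strict transforms of $Z_0^+,\dots,Z_{n-2}^+,Z_0^-,\dots,Z_{n-2}^-$ gives $\RL\colon\TL_n\to\LG(n,2n)$. For $i\le n-2$ let $D_i^\pm\subset\TL_n$ be the exceptional divisor over $Z_i^\pm$, and let $D_{n-1}^\pm$ be the strict transform of the divisor $Z_{n-1}^\pm$. Put
\[
H:=\RL^*\OO(1),\qquad F_k^\pm:=\sum_{i=0}^{k-1}(k-i)D_i^\pm\quad(0\le k\le n),\qquad N_{p,q}:=H-F_p^+-F_q^-.
\]
Let $\G\cong\GL_n$ be the stabilizer of $(p_+,p_-)$ in $\Sp_{2n}$. Our purpose is to give a simpler proof of the main result \cite[Theorem A]{FMW1}.

\begin{theoremABC}[Fang--Massarenti--Wu]\label{thm:A}
Let $n\ge2$.
\begin{enumerate}
\item The $\G$--variety $\TL_n$ is smooth, projective, spherical and toroidal, and it is a Mori dream space.
\item The Hilbert quotient $\LG(n,2n)/\!/\C^*$ is $\CQ_n$, and its universal family is a flat $\G$--equivariant morphism $\PL\colon\TL_n\to\CQ_n$.
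\item The classes $H$ and $D_i^\pm$, $0\le i\le n-2$, form a $\mathbb Z$--basis of $\Pic(\TL_n)$.
\item The boundary divisors are the $D_i^\pm$, $0\le i\le n-1$. They generate $\Eff(\TL_n)$, and $D_{n-1}^\pm\sim H-\sum_{i=0}^{n-2}(n-i)D_i^\pm$.
\item The cone $\Nef(\TL_n)$ is generated by the $N_{p,q}$ with $0\le p,q\le n-1$ and $p+q\le n$, and each of them spans an extremal ray. The canonical sections of the boundary divisors and the $\G$--modules spanned by the canonical sections of the colors generate $\Cox(\TL_n)$.
\item $\TL_n$ is weak Fano, and it is Fano exactly when $n=2$. One has $H^k(\TL_n,T_{\TL_n})=0$ for all $k>0$, so $\TL_n$ is locally rigid.
\item $\PsAut(\TL_n)=\Aut(\TL_n)\cong(\GL_n/\{\pm I\})\rtimes\mathfrak S_2$.
\end{enumerate}
\end{theoremABC}

The modules in (5) are called $\Sp_{2n}$--modules in the introduction of \cite{FMW1}. The group which acts on them is $\G$, as in the body of that paper.

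The proof is different from the earlier ones in three main respects.

\emph{Rigidity.} The argument of \cite{FMW1,FMW2}, which follows Fang--Zhu \cite{FZ} and Bien--Brion \cite{BB}, rests on Knop's vanishing theorem \cite{Kn} and on Kawamata--Viehweg vanishing. To apply the latter one must find the effective cone of each boundary divisor and prove that $-K_{\TL_n}$ stays big on it. We use none of this. Instead we show that the normal bundle of each positive--dimensional center is pulled back from a projective bundle, on whose fibers it is a sum of copies of $\OO(-1)$. Blowing up such a center does not change the cohomology of the tangent bundle, so only the two points $p_\pm$ matter.

\emph{The Hilbert quotient.} The family $\PL$ is written down, up to the group action, by the $n-1$ equations $z_{j+1}=t_jz_j$. Taking the linear span of a fiber inverts the map to the Hilbert scheme. Thus Thaddeus' theorem, an input in \cite{FMW1}, comes out of the proof.

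\emph{Positivity.} We do not determine the Mori cone or enumerate invariant curves. Sorting two lists of integers writes every nef divisor as a sum of the $N_{p,q}$, and one such sum displays $-K_{\TL_n}$ as nef and big.

Several ingredients are borrowed. Our local coordinates are the Mille Cr\^epes coordinates of \cite{FW,FMW1,FMW2}, derived here by completing the square, and the divisor classes in Proposition~\ref{prop:weights} were computed in \cite{FMW1}. The equations $z_{j+1}=t_jz_j$ give the usual smoothing of a chain of lines; compare \cite{Li,MT}. The highest weight argument for $\Eff$ and $\Cox$ is standard for spherical varieties \cite{Br}. That $\Nef(\TL_n)$ is the cone over a chain polytope was noticed in \cite{FMW2}, and the sorting argument is in the spirit of Stanley \cite{St}. Twisted symmetric squares occur as normal bundles already for complete quadrics \cite{Va}; what we add is their acyclicity in the present setting. The study of pseudoautomorphisms through the extremal rays of $\Eff$ follows \cite{Ma,FMW1}.

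The same description quickly gives \cite[Theorem B]{FMW1} as well.

\begin{theoremABC}[Fang--Massarenti--Wu]\label{thm:B}
A general fiber of $\ev_1\times\ev_2\colon\Mbar_{0,3}(\LG(n,2n),n)\to\LG(n,2n)^2$ is isomorphic to $\TL_n$. A dense open subset of $\Mbar_{0,1}(\LG(n,2n),n)$ is a union of subvarieties isomorphic to $\TL_n$.
\end{theoremABC}

We do not treat the further results of \cite{FMW1} on pointed conics and orthogonal Grassmannians. No result of \cite{FMW1,FMW2} is used in our proofs.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains two lemmas on blow--ups and the classical results that we quote. Section~\ref{sec:model} constructs the local model and proves parts (2) and (3) of Theorem~\ref{thm:A}, and part (1) except for the Mori dream property. The rest of Theorem~\ref{thm:A} is proved in Section~\ref{sec:geometry}, and Theorem~\ref{thm:B} in Section~\ref{sec:maps}.

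\subsection*{Notation and conventions}
The ground field is $\C$. We abbreviate $\LG:=\LG(n,2n)$ and $X:=\TL_n$.
\begin{itemize}
\item $V=W\oplus W^\vee$ has its standard symplectic form $\omega$, and $p_-=W$, $p_+=W^\vee$. We fix dual bases $e_1,\dots,e_n$ of $W$ and $f_1,\dots,f_n$ of $W^\vee$. The element $\sigma\in\Sp_{2n}$ given by $e_j\mapsto f_j$, $f_j\mapsto-e_j$ exchanges $p_+$ and $p_-$.
\item $\G=\GL(W^\vee)$ has center $\C^*$. Its lower triangular Borel subgroup is $\B$, with unipotent radical $U$.
\item $S_m$ is the space of symmetric $m\times m$ matrices, with the action $g\cdot A=gAg^\top$. The graph of a linear map $A$ is $\Gamma(A)$. The complement of $Z_{n-1}^+\cup Z_{n-1}^-$ in $\LG$ consists of the $\Gamma(A)$ with $A\in S_n$ invertible, and is a single $\G$--orbit.
\item $\bigwedge^nV=\bigoplus_{k=0}^nV_k$, where $V_k=\bigwedge^kW^\vee\otimes\bigwedge^{n-k}W$, is the decomposition into $\C^*$--weight spaces. We write $v=v_0+\dots+v_n$ for the Pl\"ucker vector. At $\Gamma(A)$ the coordinates of $v_k$ are, up to sign, the $k\times k$ minors of $A$. Since these are homogeneous of degree $k$, the $i$--th osculating space at $p_-$ meets $\LG$ in $\{v_k=0\text{ for all }k>i\}=Z_i^-$, and similarly at $p_+$.
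\end{itemize}

\section{Preliminaries}\label{sec:prelim}

A normal $\G$--variety is \emph{spherical} if $\B$ has a dense orbit on it. A $\B$--stable prime divisor is then a \emph{boundary divisor} if it is $\G$--stable, and a \emph{color} otherwise. The variety is \emph{toroidal} if no $\G$--orbit lies in a color. The \emph{Hilbert quotient} $\LG/\!/\C^*$ is the closure in $\Hilb(\LG)$, with reduced structure, of the set of closures of general $\C^*$--orbits.

Recall that pulling back by a birational morphism of smooth projective varieties preserves the cohomology of a vector bundle.

\begin{lemma}\label{lem:blowup}
Let $\pi\colon M'\to M$ be the blow--up of a smooth projective variety along a smooth subvariety $Z$ of codimension at least $2$. There is a long exact sequence
\[
\cdots\to H^k(M',T_{M'})\to H^k(M,T_M)\to H^k(Z,N_{Z/M})\to H^{k+1}(M',T_{M'})\to\cdots.
\]
\end{lemma}

\begin{proof}
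Let $E$ be the exceptional divisor. The injection $T_{M'}\to\pi^*T_M$ has as cokernel the bundle $\pi^*N_{Z/M}/\OO_E(-1)$ on $E$ \cite[Lemma 15.4]{Fu}. This bundle has the same cohomology as $N_{Z/M}$, because $\OO_E(-1)$ has no cohomology on the fibers of $E\to Z$.
\end{proof}

For $0\le r\le m$, let $S_m^{(r)}$ be obtained from $S_m$ by blowing up in turn the strict transforms of $\{\rk\le0\},\dots,\{\rk\le r-1\}$. Denote by $E_0,\dots,E_{r-1}$ the resulting divisors. For $r=m$ the last center is already a divisor, and the last blow--up is the identity.

\begin{lemma}\label{lem:square}
The variety $S_m^{(r)}$ is covered by the $\GL_m$--translates of an open affine space with coordinates $(u,a_0,\dots,a_{r-1},A')$. Here $u$ is lower unitriangular with off--diagonal entries only in the first $r$ columns, $A'\in S_{m-r}$, and the map to $S_m$ is
\begin{equation}\label{eq:square}
A=u\cdot\bigl(\diag(d_1,\dots,d_r)\oplus d_rA'\bigr),\qquad d_j:=a_0\cdots a_{j-1},\quad d_0:=1.
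\end{equation}
In this chart $E_j=\{a_j=0\}$, and for $s\ge r$ the strict transform of $\{\rk A\le s\}$ is $\{\rk A'\le s-r\}$. In particular the next center $\{A'=0\}$ is smooth.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. In the chart we must blow up the origin of the factor $S_{m-r}$. A nonzero quadratic form takes a nonzero value, so this blow--up is covered by the $\GL_{m-r}$--translates of the open set on which $a_r:=A'_{11}$ generates the exceptional ideal. There we complete the square and write uniquely $A'=a_r\,u'\cdot(1\oplus A'')$, where $A''\in S_{m-r-1}$ and $u'$ is lower unitriangular with off--diagonal entries only in the first column. This gives \eqref{eq:square} for $r+1$, and $\rk A'=1+\rk A''$ when $a_r\ne0$. Finally, the action of $\GL_{m-r}$ on $A'$ is induced by the lower right block of $\GL_m$, which normalizes the group of matrices $u$.
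\end{proof}

The space of complete quadrics $\CQ_n$ is the iterated blow--up of $\PP(S_n)$ along the rank loci, that is, the divisor $E_0\subset S_n^{(n)}$. By Lemma~\ref{lem:square} it is covered by the $\G$--translates of an open set
\[
\CQ_n^\circ=U\times\A^{n-1},\qquad (u,t)\ \text{ lying over }\ [\,u\cdot\diag(1,t_1,t_1t_2,\dots,t_1\cdots t_{n-1})\,].
\]
Besides textbook material, the proof of Theorem~\ref{thm:A} uses the following three facts.
\begin{itemize}
\item[(I)] The minors of sizes $1,\dots,n-1$ define a closed embedding $\CQ_n\subset\prod_{k=1}^{n-1}\PP(V_k)$ \cite{Va}.
\item[(II)] $H^k(\LG,T_{\LG})=0$ for $k>0$, and $\Aut(\LG)=\PSp_{2n}$ \cite{Bo,De}.
\item[(III)] A smooth projective variety with free, finitely generated Picard group and finitely generated Cox ring is a Mori dream space \cite[Proposition 2.9]{HK}.
\end{itemize}

\section{The Compactification as a Family of Chains of Lines}\label{sec:model}

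For $z\in(\PP^1)^n$, with $z_j=y_j/x_j$, consider the Lagrangian
\[
\Lambda(z):=\langle x_1e_1+y_1f_1,\dots,x_ne_n+y_nf_n\rangle .
\]
This embeds $(\PP^1)^n$ in $\LG$ with multidegree $(1,\dots,1)$. Define
\[
Y:=\{(t,z)\in\A^{n-1}\times(\PP^1)^n\mid x_jy_{j+1}=t_jx_{j+1}y_j\ \text{ for }1\le j\le n-1\};
\]
informally, $z_{j+1}=t_jz_j$. If $z_j$ is finite then so is $z_{j+1}$. Hence $Y$ is covered by the open sets
\[
Y_\ell:=\{z_1,\dots,z_\ell\ne0,\ \ z_{\ell+1},\dots,z_n\ne\infty\},\qquad 0\le\ell\le n.
\]
Solving the equations shows that $Y_\ell\cong\A^\ell\times\A^{n-\ell}$, with coordinates
\begin{equation}\label{eq:coords}
(c_0,\dots,c_{\ell-1})=(1/z_\ell,t_{\ell-1},\dots,t_1),\qquad(a_0,\dots,a_{n-\ell-1})=(z_{\ell+1},t_{\ell+1},\dots,t_{n-1}).
\end{equation}
In them $1/z_{\ell-j}=c_0\cdots c_j$ and $z_{\ell+1+j}=a_0\cdots a_j$, and $t_\ell=c_0a_0$ if $0<\ell<n$. Thus $Y$ is smooth and irreducible, and $Y\to\A^{n-1}$ is flat with reduced, at worst nodal fibers. Each fiber is a chain of smooth rational curves and meets every $Y_\ell$. Indeed, cut $\{1,\dots,n\}$ into blocks after each $j$ with $t_j=0$. There is one component per block, on which the $z_j$ are proportional inside the block, $\infty$ before it and $0$ after it.

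\begin{proposition}\label{prop:model}
All centers in the construction of $X$ are smooth, and the two towers of blow--ups may be interleaved in any way without changing the result. There is an open subset $U\times Y\subset X$, whose $\G$--translates cover $X$, on which $\RL(u,t,z)=u\Lambda(z)$ and
\begin{equation}\label{eq:div}
\dv(y_j)=D_0^-+\dots+D_{j-1}^-,\qquad\dv(x_j)=D_0^++\dots+D_{n-j}^+.
\end{equation}
The chart $X_\ell:=U\times Y_\ell$ meets $D_i^-$ exactly when $i\ge\ell$, and $D_i^+$ exactly when $i\ge n-\ell$.
\end{proposition}

\begin{proof}
Put $W'=\langle e_1,\dots,e_\ell\rangle$ and $W''=\langle e_{\ell+1},\dots,e_n\rangle$. Let $\Omega_\ell\subset\LG$ be the open set of graphs of maps $W'^\vee\oplus W''\to W'\oplus W''^\vee$. A Lagrangian with $\Lambda\cap W=W''$ has image $W'^\vee$ in $W^\vee$, and so lies in $\Omega_\ell$. Hence the $\G$--translates of $\Omega_0,\dots,\Omega_n$ cover $\LG$.

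The maps with Lagrangian graph are the matrices $\left(\begin{smallmatrix}C&-\Xi^\top\\ \Xi&A\end{smallmatrix}\right)$ with $C$ and $A$ symmetric. Such a graph is the translate of $\Gamma(C)\oplus\Gamma(A)$ by $\left(\begin{smallmatrix}I&0\\ \Xi&I\end{smallmatrix}\right)\in\G$. Writing $U_\ell$ for the group of these elements, we get
\[
\Omega_\ell\cong U_\ell\times S_\ell\times S_{n-\ell},\qquad Z_i^+=\{\rk C\le i-n+\ell\},\qquad Z_i^-=\{\rk A\le i-\ell\}.
\]
The two towers therefore modify different factors. At every stage, the preimage of $\Omega_\ell$ has the form
\begin{equation}\label{eq:product}
U_\ell\times S_\ell^{(r')}\times S_{n-\ell}^{(r)},
\end{equation}
and the first assertion follows from Lemma~\ref{lem:square}.

At the last stage apply Lemma~\ref{lem:square} to $A$, and to $C$ in the reversed basis $e_\ell,\dots,e_1$. The two unitriangular groups are the diagonal blocks of $U$, and together with $U_\ell$ they make up $U$. The two diagonal matrices have entries $a_0\cdots a_j$ and $c_0\cdots c_j$. By \eqref{eq:coords} we obtain an open embedding $U\times Y_\ell\to X$ lifting $(u,t,z)\mapsto u\Lambda(z)$, whose translates cover $\RL^{-1}(\Omega_\ell)$. In it
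\[
D_{\ell+j}^-=\{a_j=0\},\qquad D_{n-\ell+j}^+=\{c_j=0\},
\]
and the other $D_i^\pm$ are absent. This gives \eqref{eq:div} and the last assertion. The $n+1$ embeddings agree on the dense open set where all $z_j\in\C^*$. They glue to a birational local isomorphism $U\times Y\to X$, which is an open embedding.
\end{proof}

In particular $\sigma$ lifts to $X$. Let $\Delta_k$ be the coefficient in $v_k$ of
\[
\varepsilon_k:=f_1\wedge\dots\wedge f_k\wedge e_{k+1}\wedge\dots\wedge e_n.
\]
This Pl\"ucker coordinate is $U$--invariant, and at $\Gamma(A)$ it is the leading $k\times k$ minor of $A$, an irreducible polynomial. For $1\le k\le n-1$ let $B_k\subset X$ be the closure of its zero locus in the open $\G$--orbit, a prime divisor. For $0\le k\le n$ put
\[
F_k:=F_k^-+F_{n-k}^+.
\]

\begin{proposition}\label{prop:weights}
The zero scheme on $X$ of the section $v_k$ of $V_k\otimes\OO_X(H)$ is $F_k$. Hence $v_k$ defines an equivariant morphism $w_k\colon X\to\PP(V_k)$ with $w_k^*\OO(1)=H-F_k$. The divisors $B_k$ miss $U\times Y$, and
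\begin{equation}\label{eq:relations}
H\sim F_0=F_n^+,\qquad H\sim F_n=F_n^-,\qquad B_k\sim H-F_k\quad(1\le k\le n-1).
\end{equation}
\end{proposition}

\begin{proof}
By equivariance it suffices to compute the zero scheme on $Y$. The nonzero coordinates of $v_k$ at $\Lambda(z)$ are $\pm\prod_{j\in J}y_j\prod_{j\notin J}x_j$ with $|J|=k$. By \eqref{eq:div}, $\dv(y_j)$ increases and $\dv(x_j)$ decreases with $j$. So locally all these coordinates are divisible by $\Delta_k=y_1\cdots y_k\,x_{k+1}\cdots x_n$. Again by \eqref{eq:div},
\begin{equation}\label{eq:F}
\dv(y_1\cdots y_k)=F_k^-,\qquad\dv(x_{k+1}\cdots x_n)=F_{n-k}^+,
\end{equation}
which proves the first claim and shows that $\dv(\Delta_k)=F_k$ on $U\times Y$. Every $D_i^\pm$ meets $U\times Y$. Thus on $X$ the divisor $\dv(\Delta_k)-F_k$ has no component $D_i^\pm$; it is $B_k$ for $0<k<n$, and zero for $k=0,n$.
\end{proof}

\begin{theorem}\label{thm:spherical}
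The variety $X$ is smooth, projective, spherical and toroidal, with boundary divisors $D_i^\pm$ $(0\le i\le n-1)$ and colors $B_1,\dots,B_{n-1}$. The classes $H$ and $D_i^\pm$ $(0\le i\le n-2)$ form a basis of $\Pic(X)$.
\end{theorem}

\begin{proof}
The locus $Z_i^\pm$ is the image of an $\LG(i,2i)$--bundle over $\Gr(n-i,p_\pm)$, so it is irreducible. The charts show that it has codimension $\binom{n-i+1}{2}$. Thus $X$ arises from $\LG$ by $2n-2$ blow--ups along smooth irreducible centers of codimension at least $2$, which gives smoothness, projectivity and the basis. The complement of all $D_i^\pm$ and $B_k$ is the set of symmetric matrices with nonzero leading minors. These are the $u\cdot\diag(z)$ with $u\in U$ and $z\in(\C^*)^n$, and they form one $\B$--orbit. Each $B_k$ meets the open $\G$--orbit, so it is a color. Every $\G$--orbit meets $U\times Y$, so none lies in a color.
\end{proof}

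\begin{theorem}\label{thm:hilbert}
The map $\PL:=(w_1,\dots,w_{n-1})$ is a flat equivariant morphism $X\to\CQ_n$, and $(\RL,\PL)$ is a closed embedding of $X$ in $\LG\times\CQ_n$. This family identifies $\CQ_n$ with $\LG/\!/\C^*$, and $X$ with its universal family.
\end{theorem}

\begin{proof}
By (I), $\PL$ maps $X$ onto $\CQ_n$. On $U\times Y$ it is given by $\PL(u,t,z)=(u,t)$, since this holds when $z\in(\C^*)^n$. The map
\[
U\times Y\longrightarrow\LG\times\CQ_n^\circ,\qquad(u,t,z)\longmapsto(u\Lambda(z),u,t)
\]
is a closed embedding. So $U\times Y$ is proper over $\CQ_n^\circ$, hence closed in $\PL^{-1}(\CQ_n^\circ)$; being dense, it equals $\PL^{-1}(\CQ_n^\circ)$. Translating by $\G$, we see that $(\RL,\PL)$ is a closed embedding and that $\PL$ is flat, with chains of smooth rational curves as fibers. For invertible $A$, the fiber over $[A]$ is the closure of the $\C^*$--orbit $\{\Gamma(\lambda A)\}$, of degree $n$. We obtain a surjective classifying morphism $\kappa\colon\CQ_n\to\LG/\!/\C^*$.

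Let $\Sigma=\PL^{-1}(q)$, where $q=(q_1,\dots,q_{n-1})$ with $q_k\subset V_k$ a line, and put $q_0=V_0$, $q_n=V_n$. The linear span of $\Sigma$ in $\bigwedge^nV$ is $\C^*$--stable, hence the sum of its projections to the $V_k$. Since $\Sigma$ meets a translate of $X_k$, on which $v_k\neq0$, the $k$--th projection is $q_k$. So the span is $q_0\oplus\dots\oplus q_n$. On the other hand $h^0(\OO_\Sigma(1))=n+1$ and $h^1(\OO_\Sigma(1))=0$. Hence the linear forms surject onto $H^0(\OO_\Sigma(1))$, and by cohomology and base change the span defines a morphism $\LG/\!/\C^*\to\Gr(n+1,\bigwedge^nV)$. Its composite with $\kappa$ is the closed embedding
\[
\CQ_n\subset\prod\nolimits_k\PP(V_k)\subset\Gr\bigl(n+1,\textstyle\bigoplus_kV_k\bigr).
\]
Therefore $\kappa$ is a surjective closed embedding into a reduced scheme, that is, an isomorphism.
\end{proof}

\section{Birational Geometry and Rigidity of \texorpdfstring{$\TL_n$}{TLn}}\label{sec:geometry}

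\subsection{Cones of divisors and the anticanonical class}

\begin{proposition}\label{prop:eff}
The ring $\Cox(X)$ is generated by the canonical sections of the $D_i^\pm$ and the $\G$--modules spanned by the canonical sections of the $B_k$. In particular $X$ is a Mori dream space. The cone $\Eff(X)$ is generated by the $D_i^\pm$.
\end{proposition}

\begin{proof}
Our basis of $\Pic(X)$ consists of $\G$--linearized bundles, so $\G$ acts on $\Cox(X)$. By complete reducibility, each graded piece is spanned by $\G$--translates of $\B$--eigenvectors. An eigenvector has no zero on the open $\B$--orbit, so up to a scalar it is a monomial in the canonical sections of the $D_i^\pm$ and the $B_k$. This gives the generators, and (III) applies. It also shows that the $D_i^\pm$ and the $B_k$ generate $\Eff(X)$. By \eqref{eq:relations},
\[
nB_k\sim(n-k)F_0+kF_n-nF_k .
\]
The right side is an effective combination of the $D_i^\pm$, because the coefficients $\max(k-i,0)$ and $\max(n-k-i,0)$ of $F_k$ are convex functions of $k$.
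\end{proof}

The classes of $D_{n-1}^\pm$ are given by \eqref{eq:relations}, so parts (1)--(4) of Theorem~\ref{thm:A} are now proved. Call a pair $(p,q)$ \emph{admissible} if $0\le p,q\le n-1$ and $p+q\le n$.

\begin{proposition}\label{prop:nef}
For admissible $(p,q)$ the class $N_{p,q}$ is base point free and spans an extremal ray of $\Nef(X)$. Every nef class in $\Pic(X)$ is a sum of such classes.
\end{proposition}

\begin{proof}
For $q\le k\le n-p$ we have
\[
N_{p,q}=(H-F_k)+(F_k^--F_q^-)+(F_{n-k}^+-F_p^+).
\]
The first term is base point free, and the other two are effective and $\G$--stable. Given $\ell$, take $k\in[q,n-p]$ nearest to $\ell$. The second term is zero unless $k\le\ell$, and the third is zero unless $k\ge\ell$. By Proposition~\ref{prop:model} both miss $X_\ell$, hence all its translates. So $N_{p,q}$ is base point free.

Conversely, let $D\in\Pic(X)$ be nef. The classes $H$ and $F_k^\pm$, $1\le k\le n-1$, form a basis of $\Pic(X)$, so we can write
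\[
D=hH-\sum_{p=1}^{n-1}\alpha_pF_p^+-\sum_{q=1}^{n-1}\beta_qF_q^-.
\]
We test $D$ on two kinds of curves. The fiber of $Y$ over $t=0$ is a chain of lines $L_1,\dots,L_n$, where only $z_j$ varies on $L_j$. By \eqref{eq:F},
\begin{equation}\label{eq:lines}
D\cdot L_j=h-\sum_{p>n-j}\alpha_p-\sum_{q\ge j}\beta_q.
\end{equation}
On this chain $w_j$ has the constant value $[\varepsilon_j]$, since the other nonzero coordinates of $v_j/\Delta_j$ on $Y$ are, up to sign, nonconstant monomials in $t$. For $1\le k\le n-1$, the one--parameter subgroup $f_k\mapsto f_k+sf_{k+1}$ of $\G$ moves $[\varepsilon_k]$ and fixes the other $[\varepsilon_j]$. Apply it to the end point $z=0$ of the chain and take the closure. We get a curve in $\RL^{-1}(p_-)$ on which $H-F_k$ has positive degree, while the other $H-F_j$ have degree zero. Both $H$ and all $D_i^+$ are trivial on $\RL^{-1}(p_-)$, so there $H-F_j=-F_j^-$. Hence $\beta_k\ge0$, and by symmetry $\alpha_k\ge0$.

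Taking $j=n$ and $j=1$ in \eqref{eq:lines} gives $\sum\alpha_p\le h$ and $\sum\beta_q\le h$. Form a list $p_1\ge\dots\ge p_h$ in which each $p\geq1$ occurs $\alpha_p$ times and the other entries are zero. In the same way form $q_1\le\dots\le q_h$ from the $\beta_q$, in the opposite order. Then
\[
D=N_{p_1,q_1}+\dots+N_{p_h,q_h}.
\]
Suppose that $p_s+q_s>n$, and put $j=q_s$. At least $s$ entries of the first list exceed $n-j$, and at least $h-s+1$ entries of the second are $\ge j$. Then \eqref{eq:lines} gives $D\cdot L_j\le-1$, a contradiction. So all pairs $(p_s,q_s)$ are admissible.

As $\Nef(X)$ is the closure of the cone spanned by the integral ample classes, the admissible $N_{p,q}$ generate it. In the basis $H,-F_k^\pm$ they are distinct vertices of the unit cube of the hyperplane $h=1$, so each is extremal.
\end{proof}

\begin{corollary}\label{cor:fano}
The variety $X$ is weak Fano, and it is Fano exactly when $n=2$.
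\end{corollary}

\begin{proof}
We have $-K_{\LG}=\OO(n+1)$, and no center lies in an earlier exceptional divisor. So the discrepancy of $D_i^\pm$ is $\binom{n-i+1}{2}-1=(n-1-i)+\binom{n-i}{2}$. This is its coefficient in $F_{n-1}^\pm+\sum_{k=1}^{n-1}F_k^\pm$. Therefore
\[
-K_X=N_{n-1,0}+N_{0,n-1}+\sum_{k=1}^{n-1}N_{n-k,k},
\]
which is nef. By \eqref{eq:relations} the first two terms add up to $\sum_{i=0}^{n-1}(D_i^++D_i^-)$, an interior point of $\Eff(X)$. So $-K_X$ is big. If $n\ge3$, each term has degree zero on $L_2$ by \eqref{eq:lines}, and $-K_X$ is not ample. If $n=2$, then $-2K_X=N_{0,0}+N_{1,0}+N_{0,1}+3N_{1,1}$ is interior to $\Nef(X)$, hence ample.
\end{proof}

\subsection{Cohomology of the tangent bundle}

\begin{proposition}\label{prop:acyclic}
Let $1\le i\le n-2$. Let $M$ be obtained from $\LG$ by performing the first $i$ blow--ups of one tower and any initial part of the other. Let $Z\subset M$ be the next center of the former tower. Then $H^k(Z,N_{Z/M})=0$ for all $k\ge0$.
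\end{proposition}

\begin{proof}
Using $\sigma$, we may assume that $Z$ is the strict transform of $Z_i^-$. Let $\KK$ be the tautological subbundle on $\Gr(n-i,W)$, and let
\[
\Pi:=\PP\bigl(\OO\oplus\Sym^2(W/\KK)\bigr)\longrightarrow\Gr(n-i,W)
\]
be the projective completion of the vector bundle $\Sym^2(W/\KK)$, with divisor at infinity $\Pi_\infty$. A Lagrangian $\Lambda$ with $\Lambda\cap W=K$ amounts to a Lagrangian of $K^\perp/K=W/K\oplus(W/K)^\vee$ transverse to $W/K$, that is, to the graph of an element $b\in\Sym^2(W/K)$. So $\Lambda\mapsto(K,[1:b])$ is an equivariant birational map $\rho\colon Z\dashrightarrow\Pi$. We claim that $\rho$ is a morphism and that
\begin{equation}\label{eq:normal}
N_{Z/M}\cong\rho^*\bigl(\Sym^2\KK^\vee\otimes\OO_\Pi(-\Pi_\infty)\bigr).
\end{equation}
This proves the proposition. Indeed, the fibers of $\Pi$ are projective spaces of dimension $\binom{i+1}{2}>0$, and on them the bundle in parentheses is a sum of copies of $\OO(-1)$. So it has no cohomology on $\Pi$, and neither has its pullback by the birational morphism $\rho$.

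By equivariance we may check the claim on the open sets \eqref{eq:product} with $\ell\le i$ and $r=i-\ell$, using the chart \eqref{eq:square} on the last factor. There the map to $\LG$ is
\[
\Lambda=g\bigl(\Gamma(C)\oplus\Gamma(\diag(d_1,\dots,d_r))\oplus\Gamma(d_rA')\bigr),
\]
where $g\in U$, $C$ and the $d_j$ are regular functions independent of $A'$, and $Z=\{A'=0\}$. In the moving basis $ge_1,\dots,ge_n$ of $W$, the map $\rho$ is given by $K=\langle ge_{i+1},\dots,ge_n\rangle$ and
\[
[1:b]=\bigl[1:C\oplus\diag(1/d_1,\dots,1/d_r)\bigr]=\bigl[d_r:d_rC\oplus\diag(d_r/d_1,\dots,d_r/d_r)\bigr].
\]
All entries on the right are regular, and one of them is $1$ (for $r=0$ it is $d_0$). So $\rho$ is a morphism, and $\rho^*\Pi_\infty=\dv(d_r)$.

The tangent space of $\LG$ at $\Lambda$ is $\Sym^2\Lambda^\vee$. Restricting quadratic forms to $K\subset\Lambda$ gives a homomorphism $T_M|_Z\to\rho^*\Sym^2\KK^\vee$ on all of $Z$. It kills $T_Z$: along an arc in $Z$, any $\xi(0)\in K$ extends to vectors $\xi(s)\in\Lambda(s)\cap W$, and the form of the tangent vector takes on $\xi(0)$ the value $\omega(\xi(0),\xi'(0))$, which is zero as $W$ is isotropic. In the chart, the normal vector $\dot A'$ is sent to the form $d_r\dot A'$. Hence the induced map $N_{Z/M}\to\rho^*\Sym^2\KK^\vee$ is locally $d_r$ times an isomorphism, which is \eqref{eq:normal}.
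\end{proof}

\begin{theorem}\label{thm:rigid}
We have $H^k(X,T_X)=0$ for all $k>0$. In particular $X$ is locally rigid.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:model} we may blow up the two points $p_\pm$ first. By Lemma~\ref{lem:blowup} and Proposition~\ref{prop:acyclic}, the remaining blow--ups do not change the cohomology of the tangent bundle. By Lemma~\ref{lem:blowup} and (II), it is then enough to see that $H^0(\LG,T_{\LG})\to T_{p_+}\LG\oplus T_{p_-}\LG$ is surjective. This holds because the transverse pairs form an open $\Sp_{2n}$--orbit in $\LG\times\LG$.
\end{proof}

\subsection{Automorphisms and pseudoautomorphisms}

\begin{theorem}\label{thm:aut}
We have $\PsAut(X)=\Aut(X)\cong(\GL_n/\{\pm I\})\rtimes\mathfrak S_2$.
\end{theorem}

\begin{proof}
The $2n$ classes $D_i^\pm$ generate $\Pic(X)\cong\mathbb Z^{2n-1}$. So up to scale their only linear relation is $F_n^+\sim F_n^-$, that is,
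\begin{equation}\label{eq:unique}
\sum_{i=0}^{n-1}(n-i)(D_i^+-D_i^-)\sim0.
\end{equation}
It has at least two coefficients of each sign, so no $D_i^\pm$ is a nonnegative combination of the others. These classes are primitive, hence they are the primitive generators of the extremal rays of $\Eff(X)$.

A pseudoautomorphism $\varphi$ acts on $\Pic(X)$ and preserves $\Eff(X)$, so it permutes these classes. The permutation preserves \eqref{eq:unique} up to sign, and the coefficients of \eqref{eq:unique} are distinct. Thus it either fixes every $D_i^\pm$ or exchanges $D_i^+$ and $D_i^-$ for all $i$. In both cases $\varphi^*H=H$ by \eqref{eq:relations}. Since $\RL$ is the morphism defined by $|H|$, there is $\bar\varphi\in\Aut(\LG)$ with $\RL\circ\varphi=\bar\varphi\circ\RL$. The exceptional divisors $D_0^\pm$ are the only members of their linear systems, so $\varphi$ permutes them and $\bar\varphi$ preserves $\{p_+,p_-\}$.

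By (II), the stabilizer of this set in $\Aut(\LG)$ is $(\G/\{\pm I\})\rtimes\langle\sigma\rangle$, where $\sigma$ has order $2$ in $\PSp_{2n}$. This group acts biregularly on $X$, and the lift of $\bar\varphi$ is $\varphi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Stable Maps through Two General Points}\label{sec:maps}

Write $\Mbar_{0,k}:=\Mbar_{0,k}(\LG,n)$. We use the following standard facts \cite{FP,BM,Tho}. The space $\Mbar_{0,k}$ is normal, projective and irreducible, and the maps with smooth domain are dense in it. The maps without automorphisms form a fine moduli space, over which the forgetful morphism $\Mbar_{0,k+1}\to\Mbar_{0,k}$ is the universal curve.

\begin{lemma}\label{lem:curves}
A map $f\colon\PP^1\to\LG$ of degree $n$ with $f(0)=p_-$ and $f(\infty)=p_+$ has the form $f(\lambda)=\Gamma(\lambda A)$ with $A\in S_n$ invertible.
\end{lemma}

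\begin{proof}
Near $p_-$ the coordinates of $v_k$ are minors of size $k$ of a matrix vanishing at $p_-$. Near $p_+$ they are minors of size $n-k$ of a matrix vanishing at $p_+$. So the binary form $f^*v_k$ of degree $n$ vanishes to order at least $k$ at $0$ and at least $n-k$ at $\infty$. It is therefore $\lambda^k$ times a constant vector, which is nonzero for $k=0,n$. The cases $k=0,1$ give $f(\lambda)=\Gamma(\lambda A)$, and $k=n$ gives $\det A\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The $\Sp_{2n}$--orbit $O$ of $(p_-,p_+)$ is open in $\LG\times\LG$, so it suffices to treat this pair. Let $\Phi\subset\Mbar_{0,2}$ be the fiber of $\ev=(\ev_1,\ev_2)$ over it. The action map $\Sp_{2n}\times\Phi\to\ev^{-1}(O)$ is a $\G$--torsor, so it is smooth. Hence $\Phi$ is normal, and the maps with smooth domain are dense in $\Phi$.

The divisors $D_0^-$ and $D_0^+$, which are $\{z=0\}$ and $\{z=\infty\}$ on $Y$, are disjoint sections of $\PL$ through smooth points of the fibers. With them and $\RL$, the morphism $\PL$ is a family of $2$--pointed stable maps, all of which are embeddings. The induced morphism $\CQ_n\to\Phi$ is injective by Theorem~\ref{thm:hilbert}. It has dense image by Lemma~\ref{lem:curves} and is proper, so it is bijective. By Zariski's Main Theorem it is an isomorphism. Embeddings have no automorphisms, so the preimage of $\Phi$ in $\Mbar_{0,3}$ is the universal curve $X$.

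Forgetting the markings maps $\CQ_n$ into the open locus of embeddings in $\Mbar_{0,0}$. This map is a closed embedding, since its composite with the morphism from that locus to $\Hilb(\LG)$ is one by Theorem~\ref{thm:hilbert}. The preimage of $\CQ_n$ in $\Mbar_{0,1}$ is again the universal curve $X$. Its $\Sp_{2n}$--translates fill the locus of stable maps whose image contains two transverse Lagrangians. This locus is open and nonempty, hence dense.
\end{proof}

\end{document}
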